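\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Pfaff equations with no solution by quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an underdetermined algebraic differential equation need not have even one solution by quadratures. Quadratures here include Liouvillian functions, abelian functions and implicitly defined elementary functions. First, we prove that if a Pfaff equation with values in an ample line bundle has a solution by quadratures, then it has an algebraic integral curve. Second, we prove that a very general Pfaff equation of degree $d$ on $\PP^n$ has a solution by quadratures if and only if $d \leq 2n-3$. The main ingredient is a version of Bott's vanishing theorem on the Chow variety of curves.
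\end{abstract}

\section{Introduction}
In this paper, we determine when a very general Pfaff equation on projective space has a particular solution in closed form. We undo the quadratures in such a solution one at a time. When a quadrature cannot be undone, we find a moving algebraic curve, and we show that it contradicts the positivity of the Chow form.

Recall that a Pfaff equation of degree $d \geq 0$ on $\PP^n$ is given by a section of $\Omega_{\PP^n}(d+2)$, that is, by a form
\[ \alpha = \sum_{i=0}^n A_i \, dx_i, \qquad \sum_{i=0}^n x_i A_i = 0, \]
where the $A_i$ are homogeneous of degree $d+1$. More generally, a Pfaff equation on a complex projective variety $X$ is given by a section $\alpha$ of $\Omega_X \otimes L$, for a line bundle $L$. We assume no integrability. A \emph{solution} is a nonconstant holomorphic map $\gamma$ from a disc to $X$ with $\gamma^* \alpha = 0$. An \emph{algebraic integral curve} is an irreducible curve in $X$ on whose normalization $\alpha$ pulls back to zero.

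For $n \geq 3$ the equation is underdetermined. Its solutions depend on $n-2$ arbitrary functions, and every algebraic surface in $\PP^n$ is swept out by solutions. One might hope to spend this freedom on making one solution explicit.

\begin{question}
\label{ques}
Let $n \geq 3$. Does every Pfaff equation on $\PP^n$ have at least one solution by quadratures?
\end{question}

We understand quadratures in a wide sense. Let $F$ be a field of meromorphic functions of $t$ on a disc, closed under differentiation. Let $V$ be a smooth complex affine variety whose cotangent bundle is generated by closed regular $1$-forms $\omega_1, \dots, \omega_r$, and let $y$ be a holomorphic map from the disc to $V$ with
\begin{equation}
\label{eq-quad}
\omega_i(y') \in F \qquad (i = 1, \dots, r).
\end{equation}
We say that the field generated over $F$ by the coordinates of $y$ is obtained from $F$ by a \emph{quadrature}. A solution $\gamma$ is a \emph{solution by quadratures} if, on some smaller disc, its affine coordinates lie in a field obtained from $\CC(t)$ by finitely many quadratures and algebraic extensions. The parameter $t$ need not be an algebraic function of the coordinates of $\gamma$.

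The forms $dy$ on $\CC$ and $dy/y$ on $\CC^*$ give integrals and exponentials, and hence all Liouvillian functions. Open subsets of abelian varieties give elliptic and abelian functions, and curves give the inversion of abelian integrals. The forms $dz_j/z_j - dy_j$, together with the differentials of the coefficients, give the nonsingular solutions of systems of polynomial equations in the $y_j$ and $z_j = e^{y_j}$ with coefficients in $F$. Thus implicitly defined elementary functions are included as well.

Our first result answers Question \ref{ques} in the negative, with the exact range of degrees.

\begin{theorem}
\label{thm-general}
Let $n \geq 2$. If $d \geq 2n-2$, then a very general Pfaff equation of degree $d$ on $\PP^n$ has no solution by quadratures. If $d \leq 2n-3$, then every Pfaff equation of degree $d$ on $\PP^n$ has a line as an integral curve.
\end{theorem}

For $n=2$ and Liouvillian functions, this follows from theorems of Jouanolou and Singer. Jouanolou \cite{Jou} proves that a very general foliation of $\PP^2$ of degree at least $2$ has no invariant algebraic curve. Singer \cite{Sin} proves that a nonalgebraic solution satisfying a Liouvillian relation forces a Liouvillian first integral. Such an integral in turn forces an invariant algebraic curve; see Cousin, Lins Neto and Pereira \cite{CLP} for an effective form. Both theorems have been extended to vector fields in higher dimension, the first in \cite{LS, CP} and the structure theory of Liouvillian first integrals in \cite{ACPW, KSS}. For Pfaff equations, the results of \cite{Jou, CP} exclude integral hypersurfaces rather than curves.

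The classical theory of underdetermined equations, as in Hilbert \cite{Hil} and Cartan \cite{Car}, asks whether the general solution can be written in terms of arbitrary functions and their derivatives. For a nonintegrable Pfaff equation it can, by passing to Darboux coordinates. However, these coordinates are themselves found by solving differential equations, so this does not address Question \ref{ques}. We know of no earlier treatment of the question, and of no earlier example of a Pfaff equation on $\PP^n$ with $n \geq 3$ and no Liouvillian solution.

Our second result, from which we deduce the first, needs no genericity assumption.

\begin{theorem}
\label{thm-principle}
Let $X$ be a complex projective variety, let $L$ be an ample line bundle, and let $\alpha \in H^0(X, \Omega_X \otimes L)$. If $\alpha$ has a solution $\gamma$ by quadratures, then the Zariski closure of the image of $\gamma$ contains an algebraic integral curve.
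\end{theorem}

In Singer's setting, the derivatives of a solution are determined by its coordinates, up to reparameterization. Here they are not, so the solution need not be a leaf of any algebraic foliation by curves on its Zariski closure. We therefore work with families of algebraic curves in place of first integrals.

Theorems \ref{thm-general} and \ref{thm-principle} together give examples on every variety.

\begin{corollary}
\label{cor-anyX}
Let $X$ be a projective variety of dimension $n \geq 2$ and let $A$ be an ample, globally generated line bundle. If $a \geq 2n$, then a very general section of $\Omega_X \otimes A^{\otimes a}$ has no solution by quadratures.
\end{corollary}

Our method has limits. It does not decide whether a very general Pfaff equation can be solved using solutions of arbitrary linear differential equations, such as Bessel functions. It also does not treat curves defined implicitly by arbitrary Liouvillian functions of several variables, which Singer's theorem allows when $n=2$.

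The proofs use several known ideas. Encoding quadratures by closed differentials goes back to Ax \cite{Ax} and Rosenlicht \cite{Ros}. The vanishing of a power of a Chern class is Bott's argument \cite{Bott}, and we apply it to a line bundle which is an instance of Deligne's pairing \cite{Del}. To pass from Theorem \ref{thm-principle} to Theorem \ref{thm-general}, we use the Grassmannian technique of Riedl and Yang \cite{RY1, RY2}.

The paper is organized as follows. Section \ref{sec-technique} contains the argument with Chow forms, which handles a single closed form. In Section \ref{sec-quadratures}, we extend it to several closed forms and prove Theorem \ref{thm-principle}. In Section \ref{sec-general}, we prove Theorem \ref{thm-general} and Corollary \ref{cor-anyX}.

\section{The Technique}
\label{sec-technique}
In this section and the next, $X$, $L$ and $\alpha$ are as in Theorem \ref{thm-principle}. We allow $X$ to be singular, and $\Omega_X$ is the sheaf of K\"ahler differentials. All fields contain $\CC$ and all derivations are $\CC$-linear. For a field $E$ and a point $x \in X(E)$, let $\CC(x) \subset E$ be the field generated by the affine coordinates of $x$. A derivation \emph{moves} $x$ if it is nonzero on $\CC(x)$. After trivializing $L$ near the image of $x$, we may regard $x^*\alpha$ as an element of $\Omega_{E/\CC}$ coming from $\Omega_{\CC(x)/\CC}$.

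By a \emph{differential field} we mean an algebraically closed field $K$ with a derivation $D$ and an element $t$ such that $Dt = 1$. Its field of constants $k = \ker D$ is algebraically closed, and may be larger than $\CC$. A \emph{solution in $K$} is a point $x \in X(K)$ that is moved by $D$ and satisfies $(x^*\alpha)(D) = 0$. We call $K$ \emph{barren} if there is no solution in $K$. An \emph{integral curve over $K$} is an irreducible curve $\Gamma \subset X_K$ such that $\alpha$ pulls back to zero in $\Omega_{K(\Gamma)/K}$. This last notion does not involve $D$.

\begin{lemma}
\label{lem-barren}
\begin{enumerate}
\item The field $\overline{\CC(t)}$ is barren if and only if $\alpha$ has no algebraic integral curve.
\item If $K$ is barren, then $\alpha$ has no integral curve over $\CC$ or over $K$.
\item If $K$ is barren and $h$ is transcendental over $K$, then $\overline{K(h)}$ is barren for the extension of $D$ with $Dh = 0$.
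\end{enumerate}
\end{lemma}
\begin{proof}
A point of $X(\overline{\CC(t)})$ moved by $D$ lies over the generic point of a curve, and every curve arises in this way. This gives (1). For (2), note that $K$ contains $\overline{\CC(t)}$, and that an integral curve over $K$ can be spread out over a finitely generated $\CC$-algebra and specialized to an integral curve over $\CC$.

For (3), suppose $x$ is a solution in $\overline{K(h)}$. Choose a domain $A \subset \overline{K(h)}$, \'etale over $K[h]$, such that $x$ is an $A$-point of an affine open set on which $L$ is trivial, and such that $Da$ is a unit of $A$ for some coordinate $a$ of $x$. Since $A$ is \'etale over $K[h]$, it is preserved by $D$. For all but finitely many $c \in \CC$ there is a maximal ideal of $A$ over $(h-c)$. It is locally generated by $h-c$, so it is preserved by $D$. Reducing $x$ modulo this ideal gives a solution in $K$.
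\end{proof}

We need a module of differentials that remembers $D$. For a $K$-algebra $A$, put
\[ \Omega_D(A) = \Omega_{A/\CC} \big/ \langle \, da - (Da) \, dt : a \in K \, \rangle . \]
One should think of a variety over $K$ as a family of varieties depending on $t$, and of $\Omega_D$ as the $1$-forms on the total space. The exterior derivative descends to the exterior algebra of $\Omega_D(A)$, because $d(Da) \wedge dt$ maps to zero there. The construction is functorial for homomorphisms of $K$-algebras, and $\Omega_D(K) = K \, dt$. If $A$ is a field, or a localization of a smooth $K$-algebra, there is an exact sequence
\[ 0 \to A \, dt \to \Omega_D(A) \to \Omega_{A/K} \to 0 \]
of locally free modules. For a field $E \supset K$, the linear functionals on $\Omega_D(E)$ are the derivations $v$ of $E$ with $v|_K = v(t) D$.

The next two lemmas are versions of the classical fact that the zeros and poles of an integrating factor are invariant.

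\begin{lemma}
\label{lem-divisor}
Let $W$ be a smooth variety over $K$, let $f: W \to X_K$ be a morphism, let $g$ be a nonzero rational section of $f^*L$, and let $Z$ be a component of $\dv(g)$. If $f^*\alpha/g$ is closed in $\Omega_D(K(W))$, then $f^*\alpha$ pulls back to zero in $\Omega_D(K(Z))$. The same holds with differentials relative to $K$ in place of $\Omega_D$.
\end{lemma}
\begin{proof}
Let $A$ be the local ring of $W$ along $Z$, with uniformizer $z$. Trivialize $f^*L$ over $A$ and write $\alpha$ for $f^*\alpha$. Then $g$ is a unit times $z^m$ with $m \neq 0$, and $d\alpha = (dg/g) \wedge \alpha$. Hence $dz \wedge \alpha$ is divisible by $z$. Since $dz$ is part of a basis of $\Omega_D(A)$, we get $\alpha \in A \, dz + z \, \Omega_D(A)$, as required. The relative case is identical.
\end{proof}

\begin{lemma}
\label{lem-surface}
Let $K$ be barren, let $E \supset K$ be a field, and let $x \in X(E)$. If $x^*\alpha/g$ is closed in $\Omega_{E/K}$ for some $g \in E^*$, then $\trdeg_K K(x) \leq 1$.
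\end{lemma}
\begin{proof}
We may assume that $E = K(W)$ for a smooth projective $K$-variety $W$ on which $x$ defines a morphism $f: W \to X_K$. View $g$ as a rational section of $f^*L$. Suppose that $\dim f(W) \geq 2$. For an ample divisor $H$ on $W$, we have
\[ \dv(g) \cdot f^*L \cdot H^{\dim W-2} = (f^*L)^2 \cdot H^{\dim W - 2} > 0 . \]
Thus some component $Z$ of $\dv(g)$ is not contracted to a point. By Lemma \ref{lem-divisor}, $f^*\alpha$ vanishes on the smooth locus of $Z$. A general complete intersection curve in $Z$ then maps onto an integral curve over $K$, contradicting Lemma \ref{lem-barren}.
\end{proof}

The remaining case is that of a curve over $K$. Lemma \ref{lem-divisor} then only tells us that the zeros and poles of $g$ map to constant points of $X$, and a curve through these points could still move. The following theorem, on which everything else rests, shows that it does not.

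\begin{theorem}
\label{thm-tool}
Let $K$ be barren, with field of constants $k$. Let $C$ be a smooth projective curve over $K$, let $f: C \to X_K$ be nonconstant, and let $g$ be a nonzero rational section of $f^*L$. If $f^*\alpha/g$ is closed in $\Omega_D(K(C))$, then the curve $f(C)$ is defined over $k$.
\end{theorem}
\begin{proof}
Embed $X$ in a projective space by a power $L^{\otimes e}$. The letters $s$ and $u$ will denote linear forms with complex coefficients, and $H_s$ will denote the divisor on $C$ cut out by $s$. Write $\dv(g) = \sum m_i P_i$ with all $m_i \neq 0$. By Lemma \ref{lem-divisor}, we have $(f(P_i)^*\alpha)(D) = 0$. Since $K$ is barren, it follows that
\begin{equation}
\label{eq-constant}
f(P_i) \in X(k) \quad \text{for all } i.
\end{equation}

Let $R(s,u)$ be the Chow form of the cycle $f_*C$. It is a polynomial in the coefficients of $s$ and $u$, with coefficients in $K$. If $s$ does not vanish identically on $C$, then as a function of $u$ it is a nonzero multiple of $\prod_{P \in H_s} u(f(P))$, with points counted with multiplicity. The same holds with $s$ and $u$ exchanged. Let $\mu \in \PP^N(K)$ be the point given by the coefficients of $R$. It suffices to show that $D$ does not move $\mu$.

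\medskip
\noindent \emph{Step 1: Reciprocity.}
By Lemma \ref{lem-barren}, $f^*\alpha$ is a nonzero section of $\Omega_{C/K} \otimes f^*L$. Call a pair $(s,u)$ \emph{admissible} if $H_s$ is a reduced divisor containing no zero of this section, no zero of $u$, and none of the $P_i$. For such a pair, put
\[ G_u = g^e/u \in K(C)^*, \qquad \Pi(s,u) = R(s,u) \prod_{P \in H_s} G_u(P) \in K^* . \]
The product formula for $R(s, \cdot)$ shows that $\Pi(s,u)$ does not depend on $u$. If $(s,u)$ and $(s',u)$ are both admissible, then Weil reciprocity for the functions $G_u$ and $s/s'$ gives
\[ \frac{\prod_{P \in H_s} G_u(P)}{\prod_{P \in H_{s'}} G_u(P)} = \frac{R(s',u)}{R(s,u)} \prod_i \Big( \frac{s}{s'}(f(P_i)) \Big)^{e m_i} . \]
By \eqref{eq-constant}, the last product lies in $k^*$. Any two admissible pairs can be compared through a common general $u$. We conclude that
\begin{equation}
\label{eq-recip}
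D\Pi(s,u) / \Pi(s,u) \ \text{ is the same for all admissible pairs } (s,u).
\end{equation}

\medskip
\noindent \emph{Step 2: A complete family.}
Choose a subfield $F \subset K$, finitely generated over $\CC$, over which $C$, $f$, $g$, $R$ and the $P_i$ are defined. The stack of stable maps to $X$ of given genus, degree and number of markings is a proper Deligne--Mumford stack; see \cite{BM, FP}. Hence, after replacing $F$ by a finite extension inside $K$, we can find a smooth complex projective variety $T$ with function field $F$ over which $(C, P_i, f)$ extends to a family of stable maps
\[ \pi: \cC \to T, \qquad f: \cC \to X . \]
The Chow forms of the fibers extend $\mu$ to a morphism $\mu: T \to \PP^N$. Let $w = \dim \mu(T)$, and let $M \subset \Omega_{F/\CC}$ be the $F$-span of the differentials of the elements of $\CC(\mu)$. Then $\dim_F M = w$. We do not assume that $D$ preserves $F$. It still defines an $F$-linear map $\Omega_{F/\CC} \to K$, which we write as $\theta \mapsto \theta(D)$.

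\medskip
\noindent \emph{Step 3: A regular substitute for $dG_u/G_u$.}
On the open set $\{u \neq 0\} \subset X$, let $\nabla_u$ be the connection on $L$ for which the section $u$ of $L^{\otimes e}$ is flat. Thus $\nabla_u \alpha$ is a regular $2$-form with values in $L$. Let $\cC_u \subset \cC$ be the open set of points off the marked sections at which $\pi$ is smooth, $u$ is nonzero, and $f^*\alpha$ is nonzero on the tangent line to the fiber. For a local generator $\tau$ of the relative tangent bundle on $\cC_u$, put
\begin{equation}
\label{eq-eta}
\eta_u = \frac{ (\tau G_u / G_u) \, f^*\alpha - e \, \iota_\tau f^*\nabla_u \alpha }{ (f^*\alpha)(\tau) } ,
\end{equation}
where $\iota_\tau$ is contraction. This $1$-form does not depend on $\tau$.

The function $\tau G_u/G_u$ is regular. Indeed, no component of the divisor of $G_u$ on $\cC_u$ dominates $T$. Since $\pi$ is smooth on $\cC_u$, each component has a uniformizer at its generic point which is pulled back from $T$, and hence killed by $\tau$. So $\tau G_u/G_u$ has no pole in codimension one on the smooth variety $\cC_u$. It follows that $\eta_u$ is a regular $1$-form on $\cC_u$. Moreover, \eqref{eq-eta} writes it locally as a combination, with regular coefficients, of forms pulled back from $X$.

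We have $e \nabla_u g = (dG_u/G_u) \, g$. So the hypothesis that $f^*\alpha/g$ is closed says that
\[ e \, f^*\nabla_u \alpha = (dG_u/G_u) \wedge f^*\alpha \]
in the exterior algebra of $\Omega_D(K(C))$. The vector field $\tau$ extends to a $K$-linear derivation of $K(C)$. Contracting with it gives
\begin{equation}
\label{eq-etaD}
\eta_u = dG_u/G_u \quad \text{in } \Omega_D(K(C)).
\end{equation}

\medskip
\noindent \emph{Step 4: Traces.}
Let $b \in T$ be any closed point. Because $\alpha$ has no algebraic integral curve, $f^*\alpha$ has only finitely many zeros on each component of the nodal curve $\cC_b$ that is not contracted by $f$. Therefore, for general $s$ and $u$, the divisor $Y \subset \cC$ cut out by $s$ meets $\cC_b$ transversally in finitely many points, all lying in $\cC_u$. Since $Y$ is proper over $T$, there is a neighborhood $U$ of $b$ over which $Y$ is finite \'etale and contained in $\cC_u$. In particular, $(s,u)$ is admissible. The trace of $\eta_u|_Y$ is a regular $1$-form $\beta$ on $U$. As an element of $\Omega_{F/\CC}$, it is
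\[ \beta = \sum_{P \in H_s} P^* \eta_u . \]

This form has two properties. First, the points $f(P)$ with $P \in H_s$ are algebraic over $\CC(\mu)$, since they are found by factoring $R(s, \cdot)$. As $\eta_u$ is a combination of forms pulled back from $X$, it follows that $\beta \in M$. Second, both sides of \eqref{eq-etaD} are regular at each $P \in H_s$, so we may pull the identity back along $P$. This gives
\begin{equation}
\label{eq-betaD}
\beta(D) = \sum_{P \in H_s} \frac{D(G_u(P))}{G_u(P)} = \frac{D \Pi(s,u)}{\Pi(s,u)} - \frac{D R(s,u)}{R(s,u)} .
\end{equation}

\medskip
\noindent \emph{Step 5: Bott vanishing.}
Cover $T$ by finitely many open sets $U_i$ as in Step 4, with pairs $(s_i,u_i)$ and forms $\beta_i$. Evaluation of the Chow form at $(s_i,u_i)$ is a section $R_i$ of $\Lambda = \mu^*\OO(1)$. It has no zeros on $U_i$, because $s_i$ and $u_i$ have no common zero on the fibers over $U_i$. Hence, up to a nonzero scalar, the class $c_1(\Lambda) \in H^1(T,\Omega_T)$ is represented by the \v{C}ech cocycle $d \log (R_i/R_j)$, and so also by
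\[ \theta_{ij} = d \log (R_i/R_j) + \beta_i - \beta_j . \]
Each $\theta_{ij}$ lies in $M$. By \eqref{eq-recip} and \eqref{eq-betaD}, we also have $\theta_{ij}(D) = 0$.

Suppose that $D$ moves $\mu$. Then $w \geq 1$, and $\{ \theta \in M : \theta(D) = 0 \}$ has dimension less than $w$ over $F$. The wedge product of any $w$ of the $\theta_{ij}$ is therefore zero, and so $c_1(\Lambda)^w = 0$ in $H^w(T, \Omega^w_T)$. But $\mu(T)$ has dimension $w$, so $\Lambda^w \cdot H^{\dim T - w} > 0$ for an ample divisor $H$ on $T$. This contradiction proves the theorem.
\end{proof}

We now restate the result in the form in which we will use it. For a field $E \supset K$ and $x \in X(E)$, let $\Omega(x) \subset \Omega_D(E)$ be the $E$-span of the $da$ with $a \in \CC(x)$. It contains $x^*\alpha$, and its dimension is at most $\trdeg_K K(x) + 1$.

\begin{corollary}
\label{cor-oneform}
Let $K$ be barren, let $E \supset K$ be a field, and let $x \in X(E)$. If $x^*\alpha/g$ is closed in $\Omega_D(E)$ for some $g \in E^*$, then $\Omega(x) = E \cdot x^*\alpha$.
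\end{corollary}
\begin{proof}
By Lemma \ref{lem-surface}, we have $\trdeg_K K(x) \leq 1$. Suppose first that $x \in X(K)$. If $D$ does not move $x$, then $\Omega(x) = 0$. If it does, then $\Omega(x) = E \, dt$, and $x^*\alpha \neq 0$ in $\Omega_D(E)$ because $K$ is barren.

Otherwise, $x$ lies over the generic point of a curve $\Gamma \subset X_K$. We may assume that $E = K(W)$ for a smooth affine $K$-variety $W$ on which $x$ is a morphism and $g$ is a nowhere vanishing section of $x^*L$. Choose an irreducible curve in $W$ that dominates $\Gamma$, and let $C$ be its smooth projective model. By functoriality, the pullback of $x^*\alpha/g$ is closed in $\Omega_D(K(C))$. Theorem \ref{thm-tool} shows that $\Gamma$ is defined over $k$. Thus $\trdeg_k k(x) = 1$, and since elements of $k$ have zero differential in $\Omega_D(E)$, we get $\dim \Omega(x) \leq 1$. Finally, $x^*\alpha \neq 0$ in $\Omega_D(E)$, because $\Gamma$ is not an integral curve over $K$.
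\end{proof}

\section{Quadratures}
\label{sec-quadratures}
A general quadrature involves several closed forms at once. The goal of this section is to reduce to the case of one form, and then to prove Theorem \ref{thm-principle}. We merge two forms into one by declaring the ratio of their coefficients to be a new constant.

\begin{theorem}
\label{thm-manyforms}
Let $K$ be barren, let $E \supset K$ be a field, and let $x \in X(E)$. Let $S \subset \Omega_D(E)$ be the $E$-span of closed forms $\omega_1, \dots, \omega_r$. If $x^*\alpha \in S$, then $\Omega(x) \subset S$.
\end{theorem}
\begin{proof}
We use induction on $r$, for all $K$ and $E$ simultaneously. The case $r \leq 1$ follows from Corollary \ref{cor-oneform}, where we take $g=1$ if $x^*\alpha = 0$. So let $r \geq 2$. We may assume that $E$ is algebraically closed. Write $\alpha$ for $x^*\alpha$, and let
\[ \alpha = g_1 \omega_1 + \dots + g_r \omega_r . \]
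Suppose that $\Omega(x) \not\subset S$. Choose a linear functional $v$ on $\Omega_D(E)$ which vanishes on $S$ but not on $\Omega(x)$, and regard it as a derivation of $E$. By induction, the $\omega_i$ are linearly independent over $E$. Similarly, the $g_i$ are linearly independent over $k$, since otherwise $\alpha$ would lie in the span of $r-1$ closed forms in $S$. We claim that, after a $\CC$-linear change of the $\omega_i$,
\begin{equation}
\label{eq-claim}
\dim \Omega(x) \leq 2 \quad \text{and} \quad v(g_1/g_2) \neq 0 .
\end{equation}

First suppose that all the ratios $g_i/g_j$ lie in $K$. Then $\alpha/g_2$ is closed in $\Omega_{E/K}$. Lemma \ref{lem-surface} gives $\trdeg_K K(x) \leq 1$, so $\dim \Omega(x) \leq 2$. If $v(t) = 0$, then $v$ is a $K$-linear derivation that moves $x$ and satisfies $\alpha(v) = 0$. The closure of $x$ in $X_K$ is then an integral curve over $K$, contrary to Lemma \ref{lem-barren}. Hence $v(t) \neq 0$. Since $g_1/g_2 \notin k$, we get $v(g_1/g_2) = v(t) D(g_1/g_2) \neq 0$.

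Now suppose that some ratio is not in $K$. The $K$-span of the $g_i$ then has dimension at least $2$. After a general $\CC$-linear change of the $\omega_i$, no ratio $g_i/g_j$ with $i \neq j$ lies in $K$. Fix $i \neq j$ and put $h = g_i/g_j$. Let $K' \subset E$ be the algebraic closure of $K(h)$, and let $D'$ extend $D$ to $K'$ with $D'h = 0$. By Lemma \ref{lem-barren}, $K'$ is barren, and
\[ \Omega_{D'}(E) = \Omega_D(E) / E \, dh . \]
Let $S_{ij} \subset S$ be spanned by $h \omega_i + \omega_j$ and the $\omega_l$ with $l \neq i,j$. These $r-1$ forms are closed in $\Omega_{D'}(E)$, and $\alpha \in S_{ij}$. By induction,
\[ \Omega(x) \subset S_{ij} + E \, dh . \]
Since $v$ vanishes on $S_{ij}$ but not on $\Omega(x)$, we get $v(h) \neq 0$. It then follows that $\Omega(x) \cap \ker v \subset S_{ij}$. This holds for all $i \neq j$, and the intersection of the $S_{ij}$ is $E \alpha$. Thus $\dim \Omega(x) \leq 2$, and \eqref{eq-claim} is proved in both cases.

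The form $\alpha \wedge d\alpha$ lies in $\bigwedge^3 \Omega(x)$, which is zero by \eqref{eq-claim}. We have $d\alpha = \sum dg_i \wedge \omega_i$, so contracting with $v$ gives
\[ \Big( \sum g_i \omega_i \Big) \wedge \Big( \sum v(g_i) \, \omega_i \Big) = 0 . \]
As the $\omega_i$ are independent, this forces $v(g_1/g_2) = 0$, contradicting \eqref{eq-claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-principle}]
Replace $X$ by the Zariski closure of the image of $\gamma$, and suppose that there is no algebraic integral curve. Let
\[ \CC(t) = F_0 \subset F_1 \subset \dots \subset F_m \]
be a tower of quadratures and algebraic extensions with the coordinates of $\gamma$ in $F_m$. Let $K_j$ be the algebraic closure of $F_j$ in a fixed algebraic closure of $F_m$, with the unique extension $D$ of $d/dt$. We show by induction that each $K_j$ is barren. This is a contradiction, since $\gamma$ gives a solution in $K_m$.

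The field $K_0$ is barren by Lemma \ref{lem-barren}. Suppose that $K = K_{j-1}$ is barren, and put $E = K_j$. If $F_j$ is algebraic over $F_{j-1}$, then $E = K$. Otherwise $F_j$ is generated by the coordinates of a map $y$ as in \eqref{eq-quad}. Put $a_i = \omega_i(y') \in K$. The forms
\[ \tilde\omega_i = y^*\omega_i - a_i \, dt \in \Omega_D(E) \]
are closed and vanish on the derivation $D$ of $E$. Together with $dt$, they span $\Omega_D(E)$. Hence their span $S$ is exactly the space of forms vanishing on $D$. If $x \in X(E)$ satisfies $(x^*\alpha)(D) = 0$, then $x^*\alpha \in S$. Theorem \ref{thm-manyforms} gives $\Omega(x) \subset S$, which says that $D$ does not move $x$. Thus $E$ is barren.
\end{proof}

The ampleness of $L$ cannot be dropped. A nonzero holomorphic $1$-form on a simple abelian surface has no algebraic integral curve, although its solutions can be parameterized by abelian functions.

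\section{Very general equations}
\label{sec-general}
By Theorem \ref{thm-principle}, it remains to exclude algebraic integral curves, of every degree and genus. A logarithmic form excludes them through one point of a larger projective space. The technique of \cite{RY1, RY2} then excludes them through all points of $\PP^n$.

\begin{lemma}
\label{lem-closed}
Let $X$ be a projective variety, let $L$ be an ample line bundle, and put $V = H^0(X, \Omega_X \otimes L)$. The set $\cZ \subset V \times X$ of pairs $(\alpha,p)$ such that $p$ lies on an algebraic integral curve of $\alpha$ is a countable union of closed subsets.
\end{lemma}
\begin{proof}
Fix a genus and a positive degree. Choose a projective scheme $B$ surjecting onto the corresponding stack of one-pointed stable maps to $X$, with family $\pi: \cC \to B$ and map $f: \cC \to X$. Consider the pairs $(\alpha,b) \in V \times B$ such that $f^*\alpha$ restricts to zero on the smooth locus of $\cC_b$. They form a closed set, since the complement is the image of an open set under a smooth morphism. The image of this closed set in $V \times X$, under evaluation at the marked point, is closed.

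For such a pair, the image $f(\cC_b)$ is a connected curve all of whose components are integral curves of $\alpha$. Hence $\cZ$ is the union of these closed sets over all genera and degrees.
\end{proof}

Fix $d$, and put $V_n = H^0(\PP^n, \Omega_{\PP^n}(d+2))$. Viewed as polynomial forms on $\CC^{n+1}$, elements of $V_n$ can be pulled back along any linear map. Let $e_0 = (1,0,\dots,0)$ and $p = [e_0]$. Let $Z_n \subset V_n$ be the set of equations with an algebraic integral curve through $p$. The closed sets in the proof of Lemma \ref{lem-closed} are invariant under $GL_{n+1}$. Therefore $Z_n$ is a countable union of irreducible closed subsets, each invariant under the connected group of linear automorphisms fixing $e_0$.

\begin{lemma}
\label{lem-log}
We have $Z_{d+1} \neq V_{d+1}$.
\end{lemma}
\begin{proof}
Put $m = d+1$. Choose $\lambda_1, \dots, \lambda_m \in \CC$ linearly independent over $\QQ$, and let
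\[ \alpha_0 = x_0 x_1 \cdots x_m \sum_{i=1}^m \lambda_i \, d \log (x_i/x_0) \in V_m . \]
Suppose $C$ is the normalization of an algebraic integral curve through $[1:\dots:1]$. Then $\sum \lambda_i \, d\log(x_i/x_0) = 0$ on $C$. Taking the residue at any point $P$ gives $\sum \lambda_i \ord_P(x_i/x_0) = 0$, so all these orders vanish. Thus every $x_i/x_0$ is constant on $C$, which is absurd. A change of coordinates moves $[1:\dots:1]$ to $p$.
\end{proof}

We use the following statement about Grassmannians, which is due to Riedl and Yang.

\begin{proposition}[{\cite{RY1}, \cite[Proposition 2.1]{RY2}}]
\label{prop-RY}
Let $B \subset \GG(r-1,N)$ be a nonempty subvariety of codimension $c > 0$. Then the $r$-planes containing a member of $B$ form a subset of $\GG(r,N)$ of codimension at most $c-1$.
\end{proposition}

The next proof follows the argument they give for hypersurfaces in \cite[Section 2]{RY2}.

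\begin{proposition}
\label{prop-codim}
If $1 \leq n \leq d+1$, then $Z_n$ is a countable union of closed subsets of codimension at least $d+2-n$ in $V_n$.
\end{proposition}
\begin{proof}
Put $m = d+1$. Let $Z \subset Z_n$ be one of the invariant irreducible closed subsets above, and let $c$ be its codimension. Choose $\alpha \in Z$, and use Lemma \ref{lem-log} to choose $\alpha_0 \in V_m \setminus Z_m$. On $\PP^{n+m}$, with coordinates $x_0, \dots, x_n, y_1, \dots, y_m$, consider
\[ \tilde\alpha = \alpha(x_0, x_1, \dots, x_n) + \alpha_0(x_0, y_1, \dots, y_m) . \]
Since $V_0 = 0$, this form restricts to $\alpha$ on $\{y_1 = \dots = y_m = 0\}$ and to $\alpha_0$ on $\{x_1 = \dots = x_n = 0\}$.

Let $\GG_r \cong \GG(r-1,n+m-1)$ be the Grassmannian of $r$-planes through $p$. The injective linear maps $\phi: \CC^{n+1} \to \CC^{n+m+1}$ with $\phi(e_0) = e_0$ form a principal bundle over $\GG_n$. Those with $\phi^*\tilde\alpha \in Z$ form a nonempty closed subset, which has codimension at most $c$ because $V_n$ is smooth. By the invariance of $Z$, this subset descends to $\GG_n$. Let $B_n \subset \GG_n$ be an irreducible component of the result, so that $\codim B_n \leq c$.

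For $n \leq r < m$, let $B_{r+1} \subset \GG_{r+1}$ be the subvariety of planes containing a member of $B_r$. Every member of $B_m$ contains an algebraic integral curve of $\tilde\alpha$ through $p$. By the choice of $\alpha_0$, it follows that $B_m \neq \GG_m$, and hence that $B_r \neq \GG_r$ for $n \leq r \leq m$. Applying Proposition \ref{prop-RY} at each step gives
\[ 1 \leq \codim B_m \leq c - (m-n) . \]
Thus $c \geq m-n+1 = d+2-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Suppose that $d \geq 2n-2$. By Proposition \ref{prop-codim} and homogeneity, $\cZ \subset V_n \times \PP^n$ is a countable union of closed subsets of codimension at least $d+2-n \geq n$. Each of them has dimension at most $\dim V_n$, so the fiber of $\cZ$ over a very general $\alpha$ is countable. This fiber is a union of curves, so it is empty. By Theorem \ref{thm-principle}, $\alpha$ has no solution by quadratures.

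Now suppose that $d \leq 2n-3$, and let $\mathcal{S}$ be the tautological subbundle on $\GG(1,n)$. Restricting $\alpha$ to lines gives a section of $\Sym^d \mathcal{S}^* \otimes \det \mathcal{S}^*$. This bundle is ample, being a globally generated bundle twisted by an ample line bundle. Its rank is $d+1 \leq 2n-2 = \dim \GG(1,n)$. By Bloch and Gieseker \cite{BG}, an ample bundle of rank at most the dimension of the base has nonzero top Chern class. So the section has a zero, which is an integral line.
\end{proof}

The word ``very general'' can be made explicit. Having an algebraic integral curve is invariant under field automorphisms of $\CC$. These act transitively on the elements of $V_n$ whose coordinates, in a basis defined over $\QQ$, are algebraically independent over $\QQ$. Hence for $d \geq 2n-2$, no such equation has a solution by quadratures. In particular, there are examples with real coefficients.

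\begin{proof}[Proof of Corollary \ref{cor-anyX}]
A general choice of $n+1$ sections of $A$ defines a finite morphism $\phi: X \to \PP^n$. By Theorem \ref{thm-general}, there is an equation $\alpha$ of degree $a-2$ on $\PP^n$ with no algebraic integral curve. Since $\phi$ contracts no curve, $\phi^*\alpha \in H^0(X, \Omega_X \otimes A^{\otimes a})$ has no algebraic integral curve either. By Lemma \ref{lem-closed} and the properness of $X$, the same is true of a very general section. Theorem \ref{thm-principle} now applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) 93 (1971), 252--268.

\bibitem{ACPW} W. Aziz, C. Christopher, C. Pantazi and S. Walcher, \emph{Liouvillian integrability of vector fields in higher dimensions}, arXiv:2512.15522.

\bibitem{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. 85 (1996), 1--60.

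\bibitem{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. 12 (1971), 112--117.

\bibitem{Bott} R. Bott, \emph{On a topological obstruction to integrability}, in Global Analysis, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 127--131.

\bibitem{Car} \'E. Cartan, \emph{Sur l'\'equivalence absolue de certains syst\`emes d'\'equations diff\'erentielles et sur certaines familles de courbes}, Bull. Soc. Math. France 42 (1914), 12--48.

\bibitem{CLP} G. Cousin, A. Lins Neto and J. V. Pereira, \emph{Toward effective Liouvillian integration}, arXiv:1604.05276.

\bibitem{CP} S. C. Coutinho and J. V. Pereira, \emph{On the density of algebraic foliations without algebraic invariant sets}, J. Reine Angew. Math. 594 (2006), 117--135.

\bibitem{Del} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, in Current Trends in Arithmetical Algebraic Geometry, Contemp. Math. 67, Amer. Math. Soc., 1987, 93--177.

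\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{Hil} D. Hilbert, \emph{\"Uber den Begriff der Klasse von Differentialgleichungen}, Math. Ann. 73 (1912), 95--108.

\bibitem{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{KSS} P. Kumbhakar, C. Sahu and V. R. Srinivasan, \emph{Liouvillian first integrals of differential equations: a Galoisian approach}, arXiv:2610.08623.

\bibitem{LS} A. Lins Neto and M. G. Soares, \emph{Algebraic solutions of one-dimensional foliations}, J. Differential Geom. 43 (1996), 652--673.

\bibitem{RY1} E. Riedl and D. Yang, \emph{Rational curves on general type hypersurfaces}, J. Differential Geom. 116 (2020), 393--403.

\bibitem{RY2} E. Riedl and D. Yang, \emph{Applications of a Grassmannian technique in hypersurfaces}, arXiv:1806.02364.

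\bibitem{Ros} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. 65 (1976), 485--492.

\bibitem{Sin} M. F. Singer, \emph{Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc. 333 (1992), 673--688.

\end{thebibliography}

\end{document}
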